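\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,parskip}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{defi}[lemm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyc}{\mathcal{Z}}
\newcommand{\surf}{\mathcal{S}}
\newcommand{\expec}[1]{\langle #1 \rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\cyl}{Cyl}
\DeclareMathOperator{\lnk}{Link}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Abelian Chern-Simons theory, overlapping loops, and the symmetries of the path integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sahlmann and Thiemann used Stokes' theorem and flux operators to obtain U(1) Chern-Simons expectation values on $\R^3$, and proposed to turn them into a diffeomorphism invariant functional on cylindrical functions. We construct the functional on every oriented analytic three-manifold, for loops that may intersect and overlap, and we find all solutions of the underlying flux identities. We then determine which groups of analytic diffeomorphisms can preserve a regularization of the flux. The only obstruction is an integer, computed from the action of the group on the normal bundles of curves. It vanishes for Riemannian conformal groups and for Lorentzian isometry groups. It does not vanish for the full diffeomorphism group, and we show by an example that no natural framing of the kind proposed is consistent on overlapping loops.
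\end{abstract}

\maketitle

\section{Introduction}
In the theory of generalized connections one considers the holonomies along all piecewise analytic paths at once \cite{AL}. A path integral is then a linear functional on cylindrical functions. It must assign consistent values to loops that touch, cross, or share edges.

Sahlmann and Thiemann \cite{ST} proposed such a functional for U(1) Chern-Simons theory on $\R^3$, with action
\begin{equation*}
S_{\text{CS}}[A]=\frac{k}{4\pi}\int A\wedge \text{d}A.
\end{equation*}
By formally trading holonomies for flux operators, they arrived at
\begin{equation}
\label{eq_first}
\expec{\prod_j h_{\alpha_j}^{n_j}}=\exp\Big[-\frac{\pi i}{k}\sum_{j,l}n_jn_l\lnk(\alpha_j,\alpha_l)\Big].
\end{equation}
They fixed the self-linking numbers by a \emph{natural framing}, that is, a diffeomorphism invariant one, and concluded that \eqref{eq_first} defines a functional on the gauge invariant cylindrical functions. They left two questions open: (i) can partially overlapping loops be framed consistently? and (ii) what does the method give on manifolds that are not simply connected?

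We answer both questions. Consistent regularizations exist on every oriented analytic three-manifold (proposition \ref{pr_reg}), and the flux identities can be solved completely (theorems \ref{th_sol} and \ref{th_closed}). However, unless $1/k$ is an integer, in which case linking has no effect, no natural framing is consistent (proposition \ref{pr_counter}). The conclusion of \cite{ST} therefore has to be corrected, and a third question arises: (iii) which diffeomorphisms \emph{can} be symmetries?

Our main result, theorem \ref{th_main}, addresses (iii). To every group $H$ of orientation preserving analytic diffeomorphisms we attach an integer $N(H)\geq0$. An $H$-invariant regularization of the flux exists if and only if $N(H)=0$. At a fixed level $k$,
\begin{equation*}
N(H)\in4k\Z\quad\Longrightarrow\quad\text{an $H$-invariant functional exists}\quad\Longrightarrow\quad N(H)\in k\Z.
\end{equation*}
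We find $N=0$ for all Riemannian conformal groups and all isometry groups of analytic Lorentzian metrics. In particular there is a Poincar\'e invariant functional on three-dimensional Minkowski space, defined on loops of every causal type. We find $N=1$ for the diffeomorphism group of any three-manifold, and we compute $N$ for every group of affine maps of $\R^3$.

Much is known about the abelian theory. The need for a framing or a metric goes back to Polyakov and Witten \cite{Polyakov,Witten}. For links there is a construction by oscillatory integrals \cite{AS}, and expectation values on closed manifolds have been computed with Deligne-Beilinson cohomology \cite{GT1,GT2,TT}. See \cite{Galviz} for the topological field theory and \cite{Przytycki} for the related skein module. On a fixed lattice, overlapping loops are separated by a lattice shift \cite{FGP}. On a fixed trivalent graph, the relations among the writhes of cycles are studied in \cite{FKQ}. Our regularization extends the formula ``writhe equals linking minus twist'' \cite{Cal,White,Fuller} and its version for polygons \cite{Cimasoni}. The conformal invariance of the writhe of a smooth knot is due to Banchoff and White \cite{BW}. The rotation number arguments are standard for groups acting on the circle \cite{Ghys}. What is new, to our knowledge, is a regularization of all cycles from an arbitrary notion of angle, the converse construction, and the resulting criterion for symmetries.

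Section \ref{se_strategy} contains the definitions and the plan of the argument. In section \ref{se_calc} we regularize the flux and calculate the expectation values. Natural framings are treated in section \ref{se_natural} and general symmetry groups in section \ref{se_sym}. We end with some remarks in section \ref{se_closing}. The appendix proves the geometric statement on which the regularization rests.

\section{Strategy}
\label{se_strategy}
Let $M$ be a connected, oriented, real analytic three-manifold without boundary, and let $k\neq0$ be real. Diffeomorphisms are analytic and orientation preserving. We need the following ingredients.

\begin{itemize}
\item[(a)] An \emph{edge} is a compact, oriented, embedded analytic arc, regular up to and including its ends. A \emph{graph} is a finite union of edges that meet only at their ends. After subdivision, any two graphs lie in a third \cite{AL}. The group of \emph{cycles} is $\cyc=\varinjlim H_1(\Gamma;\Z)$, the limit being over all graphs. A \emph{loop} is a cycle given by a simple closed curve. Every cycle is a sum of loops within its support. The holonomies $h_a$, $a\in\cyc$, obey $h_ah_b=h_{a+b}$ and form a basis of the algebra $\cyl$ of gauge invariant polynomial cylindrical functions.

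\item[(b)] The group of \emph{surfaces} is $\surf=\varinjlim H_2(M,\Gamma;\Z)$. Seifert surfaces and immersed discs define elements of it. There is an exact sequence
\begin{equation*}
0\to H_2(M)\to\surf\xrightarrow{\ \partial\ }\cyc\to H_1(M)\to0.
\end{equation*}
The intersection number $S\cdot a$ is defined when $a$ and $\partial S$ have disjoint supports. It is $+1$ for a small right-handed meridian of a boundary loop.

\item[(c)] A \emph{regularization} is a biadditive map $I:\surf\times\cyc\to\R$ that equals $S\cdot a$ whenever the latter is defined. Biadditivity says that the flux operators
\begin{equation*}
\wh X_Sh_a=iI(S,a)h_a
\end{equation*}
are derivations of $\cyl$ and are additive in $S$. We call $I$ \emph{symmetric} if $I(S,\partial S')=I(S',\partial S)$ for all $S,S'$.

\item[(d)] The formal integration by parts in \cite{ST} leads to
\begin{equation*}
\expec{h_{\partial S}F}=e^{-\frac{\pi i}{k}I(S,\partial S)}\expec{e^{-\frac{2\pi}{k}\wh X_S}F}.
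\end{equation*}
We take these relations, for all $S\in\surf$ and $F\in\cyl$, as the definition of the path integral. With $\psi(a)=\expec{h_a}$ they read
\begin{equation}
\label{eq_stokes}
\psi(a+\partial S)=\exp\Big[-\frac{\pi i}{k}\big(I(S,\partial S)+2I(S,a)\big)\Big]\psi(a).
\end{equation}
We call them the \emph{Stokes identities}. A solution is \emph{normalized} if $\psi(0)=1$.
\end{itemize}

Our strategy is to reduce the choice of $I$ to a choice made on each analytic curve separately. Roughly, one has to say by what angle a second curve leaves the given one. We now make this precise.

A \emph{branch} at $p$ is the germ of an edge leaving $p$. A branch $\beta$ has a tangent direction $t_\beta$. It also has an opposite branch $\bar\beta$, its analytic continuation through $p$. Sliding the base point along analytic arcs makes the set of all branches into an oriented one-manifold, which is Hausdorff by the identity theorem. We call its components \emph{curves}. Thus a curve is the maximal analytic continuation of an oriented arc. It is either a circle or simply connected.

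Let $E_\beta$ be the circle of rays in the normal plane $T_pM/\R t_\beta$, oriented by the right-hand rule. These circles form a bundle $E$ over the space of branches. The circles $E_\beta$ and $E_{\bar\beta}$ coincide, with opposite orientations.

A \emph{corner} is an ordered pair $x=(\beta,\gamma)$ of branches at one point with $\gamma\neq\beta,\bar\beta$. Choose analytic coordinates in which $\beta\cup\bar\beta$ is the third axis. The first two coordinates of $\gamma(t)$ are then
\begin{equation}
\label{eq_lead}
t^m(u+O(t)),\qquad m\geq1,\quad u\neq0.
\end{equation}
The ray $n(x)\in E_\beta$ through $u$ is the limit of $\gamma$ in the blow-up of $M$ along the axis, so it does not depend on the coordinates. Every point of $E$ arises from some corner in this way. We write $P(x)\subset T_pM$ for the plane spanned by $t_\beta$ and $u$.

A \emph{ribbon} $r=(x,c,x')$ consists of two corners and a path $c$ in $E$ from $n(x)$ to $n(x')$. It is a \emph{full turn} if $x=x'$ and $c$ runs once positively around a fibre.

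\begin{defi}
An angle function is a real function $\Theta$ of ribbons that is unchanged by homotopies of $c$ with fixed ends, is additive under concatenation, and equals $1$ on full turns.
\end{defi}

No continuity is required. A Riemannian metric gives an example: take the rotation of $c$ relative to the normal connection of the curve, divided by $2\pi$.

Let $\bar r$ be the ribbon obtained from $r$ by replacing each underlying branch $\beta$ by $\bar\beta$. The normal directions and the second entries of the two corners are kept. We call $\Theta$ \emph{odd} if $\Theta(\bar r)=-\Theta(r)$. The odd part $\frac12(\Theta(r)-\Theta(\bar r))$ of any angle function is an odd angle function.

We will construct a regularization from an odd angle function, and an angle function from a regularization. Both constructions commute with diffeomorphisms. Questions of symmetry can therefore be decided one curve at a time.

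\section{Calculation of expectation values}
\label{se_calc}
Fix an odd angle function $\Theta$, a graph $\Gamma$, and cycles $a,b$ in $\Gamma$. By the branches and corners of $\Gamma$ we mean those formed by its edges at its vertices. Write $a_e$ for the multiplicity of $a$ on the edge $e$, and $a_\beta$ for its outward multiplicity on the branch $\beta$. At each vertex $\sum_\beta a_\beta=0$.

A compactly supported smooth vector field $v$ is \emph{transverse} if it is nowhere tangent to an edge of $\Gamma$, ends included. It is \emph{admissible} if also $v(p)\notin P(x)$ for each corner $x$ of $\Gamma$ at $p$. Generic fields are admissible. For admissible $v$, the flow of $v$ moves $\Gamma$ off itself for all small positive times (see the appendix). Let $a^v$ be the cycle $a$ displaced in this way.

The displacement makes intersection numbers well defined, but they depend on $v$. We remove this dependence by a counterterm. At each vertex $p$ choose an auxiliary branch $\omega_p$ with tangent $v(p)$. We then have two kinds of ribbons.
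\begin{itemize}
\item Let $e$ be an edge from $p$ to $q$, with branches $\beta$ at $p$ and $\beta'$ at $q$. The normal direction of $v$ along $e$ is a ribbon $r_e$ from $(\beta,\omega_p)$ to $(\bar\beta',\omega_q)$.
\item Let $x=(\beta,\gamma)$ be a corner of $\Gamma$ at $p$. The arc in $E_\beta$ from $v(p)$ to $n(x)$ that avoids $-v(p)$ is a ribbon $\sigma_x$ from $(\beta,\omega_p)$ to $x$. Let $\epsilon_x=\pm1$ be its sense of rotation.
\end{itemize}
Put $w_x=\frac12(a_\beta b_\gamma+a_\gamma b_\beta)$ and
\begin{equation}
\label{eq_twist}
T_v(a,b)=\sum_e a_eb_e\,\Theta(r_e)+\sum_x w_x\Big(\Theta(\sigma_x)-\frac{\epsilon_x}{4}\Big),
\end{equation}
where the second sum is over ordered corners. This is a symmetric bilinear form. Since $\Theta$ is odd, it does not depend on the orientations of the edges. For $S\in H_2(M,\Gamma)$ we define
\begin{equation}
\label{eq_reg}
I_\Theta(S,a)=\tfrac12\big(S\cdot a^v+S\cdot a^{-v}\big)-T_v(a,\partial S).
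\end{equation}

\begin{prop}
\label{pr_reg}
The number $I_\Theta(S,a)$ is independent of $\Gamma$, $v$ and the $\omega_p$, and $I_\Theta$ is a symmetric regularization. For every diffeomorphism $g$,
\begin{equation}
\label{eq_cov}
I_\Theta(gS,ga)=I_{\Theta\circ g}(S,a).
\end{equation}
Moreover, $\Theta$ determines a symmetric biadditive map $L:\cyc\times\cyc\to\R/\Z$ with $I_\Theta(S,a)\equiv L(\partial S,a)$ modulo $\Z$.
\end{prop}
\begin{proof}
A regular neighbourhood $U$ of $\Gamma$ is a union of orientable handlebodies. Embed it smoothly in $\R^3$, preserving orientation, and let $\ell_v(a,b)$ be the Gau{\ss} linking number of the images of $a^v$ and $b$. Proposition \ref{pr_wall} of the appendix shows that
\begin{equation}
\label{eq_lambda}
\Lambda(a,b)=\tfrac12\big(\ell_v(a,b)+\ell_{-v}(a,b)\big)-T_v(a,b)
\end{equation}
is independent of $v$ and the $\omega_p$. The integer
\begin{equation}
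\label{eq_J}
J(S,a)=S\cdot a^v-\ell_v(a,\partial S)
\end{equation}
is also independent of $v$. Indeed, $a^{v'}-a^v$ bounds a chain in $U$, and both terms change by the intersection number of this chain with $\partial S$. Hence $I_\Theta(S,a)=\Lambda(a,\partial S)+J(S,a)$ is independent of $v$ and the $\omega_p$.

To compare $\Gamma$ with a larger graph, use a field that is admissible for the larger one. Subdividing an edge splits $r_e$ and creates no corner. Adding edges of multiplicity zero adds only terms with coefficient zero. So $I_\Theta$ is well defined and biadditive. If $a$ and $\partial S$ are disjoint, all coefficients in \eqref{eq_twist} vanish and $I_\Theta(S,a)=S\cdot a$.

The linking number of disjoint boundaries is symmetric. Applying the inverse flow gives $S\cdot(\partial S')^v=S'\cdot(\partial S)^{-v}$, and likewise $\ell_v(a,b)=\ell_{-v}(b,a)$. Thus $I_\Theta$ and $\Lambda$ are symmetric. Equation \eqref{eq_cov} follows by transporting $\Gamma$, $v$ and the $\omega_p$ with $g$.

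Finally, by the argument used for \eqref{eq_J}, another embedding of $U$ changes $\ell_v$ and $\ell_{-v}$ by the same integer. So $L=\Lambda\bmod\Z$ is independent of all choices.
\end{proof}

We can now solve the Stokes identities.

\begin{theo}
\label{th_sol}
Let $I$ be a symmetric regularization and put
\begin{equation*}
D_k=\{\xi\in H_1(M):\ \Sigma\cdot\xi\in k\Z\ \text{ for all }\Sigma\in H_2(M)\}.
\end{equation*}
Every solution of \eqref{eq_stokes} vanishes on cycles whose class is not in $D_k$. Its values on one representative of each class in $D_k$ can be prescribed freely, and they determine it. Every normalized solution satisfies
\begin{equation}
\label{eq_value}
\psi(\partial S)=\exp\Big[-\frac{\pi i}{k}I(S,\partial S)\Big].
\end{equation}
\end{theo}
\begin{proof}
Define operators on $\cyl$ by
\begin{equation*}
W(S)h_a=\exp\Big[\frac{\pi i}{k}\big(I(S,\partial S)+2I(S,a)\big)\Big]h_{a+\partial S}.
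\end{equation*}
The symmetry of $I$ gives $W(S)W(S')=W(S+S')$, and the solutions are the $W$-invariant functionals. The group $\surf$ permutes the lines $\mathbb{C}h_a$. An orbit therefore carries a one-dimensional space of invariant functionals if the stabilizer of one of its lines acts trivially on that line, and carries none otherwise. The orbits are the homology classes. The stabilizer is $H_2(M)$, and $W(\Sigma)h_a=e^{2\pi i\,\Sigma\cdot a/k}h_a$. Equation \eqref{eq_value} is the case $a=0$ of \eqref{eq_stokes}.
\end{proof}

We write $\psi_I$ for the normalized solution that vanishes on all cycles which do not bound. If $H_1(M)=0$, it is the only normalized solution. On $\R^3$, put $\lnk(\partial S,a)=I(S,a)$. Then $\psi_I$ satisfies \eqref{eq_first} for \emph{all} families of loops. As $|\psi_I|\leq1$, it extends by Fourier series to smooth gauge invariant cylindrical functions.

On a closed manifold the remaining freedom can be removed. Let $k$ be an even integer and $I=I_\Theta$. For $c=\partial S$, the Stokes identity of the surface $kS$ reads
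\begin{equation}
\label{eq_period}
\psi(a+kc)=\exp\big[-\pi i\big(kL(c,c)+2L(c,a)\big)\big]\psi(a).
\end{equation}
The surface has dropped out, so we may require \eqref{eq_period} for every cycle $c$. This is the counterpart of the periodicity in the charges found in \cite{GT1}.

\begin{theo}
\label{th_closed}
Let $M$ be closed, $k$ even and $I=I_\Theta$. Then the common solutions of \eqref{eq_stokes} and \eqref{eq_period} form a one-dimensional space.
\end{theo}
\begin{proof}
Put $V(c)h_a=\exp[\pi i(kL(c,c)+2L(c,a))]h_{a+kc}$. Then $V(c)V(c')=V(c+c')$. Also $V(c)$ commutes with $W(S)$, because $I(S,c)\equiv L(\partial S,c)$. We argue as before with the group $\surf\oplus\cyc$. Its orbits are the classes in $H_1(M;\Z_k)$, and the stabilizer is
\begin{equation*}
G=\{(S,c):\partial S+kc=0\}.
\end{equation*}
Reduction modulo $k$ gives a homomorphism $G\to H_2(M;\Z_k)$, $(S,c)\mapsto[S]$. It is onto. To see this, take a connected graph $\Gamma$ whose cycles generate $H_1(M)$. Then $H_1(M,\Gamma)=0$, so every class in $H_2(M,\Gamma;\Z_k)$ has an integral lift.

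For $(S,c)\in G$ we have $I(S,a)+k\Lambda(c,a)=J(S,a)$. By \eqref{eq_J} this integer is congruent to $[S]\cdot[a]$ modulo $k$. Hence
\begin{equation*}
W(S)V(c)h_a=e^{\pi iJ(S,c)}e^{2\pi iJ(S,a)/k}h_a=(-1)^{[S]\cdot[c]}\,e^{2\pi i[S]\cdot[a]/k}\,h_a.
\end{equation*}
The sign is a character of $G$, as the case $a=0$ shows. It is trivial when $[S]=0$, so it is a character of $H_2(M;\Z_k)$. By Poincar\'e duality, exactly one class $[a]\in H_1(M;\Z_k)$ makes the product of the two factors trivial.
\end{proof}

We add some remarks that connect this with known formulas.

(i) An everywhere analytic knot has no corners, and \eqref{eq_reg} reduces to linking minus twist. For the Euclidean angle function this is the writhe \cite{Cal,White,Fuller}. One may instead measure angles on each such knot from its Seifert framing. The values of \cite{ST} on disjoint, everywhere analytic knots can thus be kept.

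(ii) Let $M$ be a rational homology sphere. Put $\lnk(b,a)=I(S,a)/n$, where $\partial S=nb$ and $n>0$. The form $\lambda=L-\lnk\bmod\Z$ descends to $H_1(M)$, where it is minus the linking form. A shift of the summation variable shows that
\begin{equation*}
\psi(a)=e^{-\frac{\pi i}{k}\lnk(a,a)}\sum_{t\in H_1(M)}e^{\pi ik\lambda(t,t)+2\pi i\lambda(t,a)}
\end{equation*}
solves \eqref{eq_stokes} and \eqref{eq_period}. It is not identically zero, since $\lambda$ is non-degenerate. Gau{\ss} sums of this form were obtained for framed links in \cite{GT2,TT}.

\section{Natural framings}
\label{se_natural}
Before the general theory we give an example that does not rely on it. In cylindrical coordinates on $\R^3$, let
\begin{equation*}
g(\rho,\varphi,z)=(\rho,\varphi+2\pi z,z).
\end{equation*}
This twist is analytic, volume preserving and isotopic to the identity.

\begin{prop}
\label{pr_counter}
Let $\lnk$ be any real symmetric function of pairs of loops in $\R^3$ that equals the Gau{\ss} linking number on disjoint pairs. Suppose a linear functional on $\cyl$ satisfies \eqref{eq_first} for all families of loops. If $\expec{h_{g\alpha}}=\expec{h_\alpha}$ for every single loop $\alpha$, then $1/k\in\Z$.
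\end{prop}
\begin{proof}
Put $B(a,b)=\psi(a+b)/(\psi(a)\psi(b))$, and write $a$ and $b$ as sums of loops within their supports. By \eqref{eq_first}, $B$ is multiplicative in each argument. On disjoint cycles it is $e^{-2\pi i/k}$ raised to their linking number.

Let $a$ be the boundary of the square $\{\varphi=0,\ \rho\leq1,\ 0\leq z\leq1\}$, running down the axis. Let $b$ be the boundary of the rectangle $\{\varphi=\pi,\ \rho\leq2,\ -1\leq z\leq2\}$, running up the axis. Then $a$, $b$ and $a+b$ are all loops. The hypothesis gives $B(ga,gb)=B(a,b)$.

Now $g$ fixes the axis and the planes $z\in\Z$ pointwise. So $gb-b$ lies on the cylinder $\rho=2$, whereas $ga$ lies in the convex set $\rho\leq1$. Hence $B(ga,gb)=B(ga,b)$. The cycle $ga-a$ is one turn of a helix on the cylinder $\rho=1$, closed by a vertical segment. It is disjoint from $b$ and pierces the rectangle once. Hence $B(ga,b)=e^{\pm2\pi i/k}B(a,b)$, and so $e^{2\pi i/k}=1$.
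\end{proof}

A natural framing makes $\expec{h_\alpha}$ invariant under $g$. So for $1/k\notin\Z$, no natural framing makes \eqref{eq_first} a well defined functional, whatever linking numbers are given to overlapping loops. The calculation of \cite{ST} for disjoint loops is not affected.

\section{Symmetry groups}
\label{se_sym}
Let $H$ be any group of diffeomorphisms of $M$. For a curve $C$, let $\wt E_C$ be the universal cover of $E|_C$. Let $\zeta$ be the deck transformation given by a full turn. The deck group is $\Z$ or $\Z^2$, and $\zeta$ belongs to a basis of it. A \emph{lifted corner} is a corner $x=(\beta,\gamma)$ with $\beta\in C$, together with a point of $\wt E_C$ above $n(x)$.

Let $\wt H_C$ be the group of pairs consisting of an element $g\in H$ with $gC=C$ and a lift of its action to $\wt E_C$. This group contains the deck group and acts on the lifted corners. Let $R_C$ be the subgroup generated by all commutators and all elements that fix some lifted corner.

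\begin{defi}
Let $N_C$ be the order of $\zeta$ in the abelian group $\wt H_C/R_C$, with $N_C=0$ if the order is infinite. The anomaly number $N(H)$ is the greatest common divisor of all the $N_C$.
\end{defi}

\begin{theo}
\label{th_main}
Let $H$ be a group of orientation preserving analytic diffeomorphisms of $M$.
\begin{enumerate}
\item An $H$-invariant regularization $I$ exists if and only if $N(H)=0$. It can then be chosen symmetric, and $\psi_I$ is $H$-invariant at every level.
\item If $N(H)\in4k\Z$, some symmetric regularization has an $H$-invariant normalized solution at level $k$.
\item Suppose that some regularization has a normalized solution at level $k$ with $\psi(g\alpha)=\psi(\alpha)$ for all $g\in H$ and all null-homologous loops $\alpha$. Then $N(H)\in k\Z$.
\end{enumerate}
\end{theo}

The proof uses two lemmas. The first explains the definition of $N(H)$.

\begin{lemm}
\label{le_alg}
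Let $m\in\R$. There is an angle function with $\Theta(gr)-\Theta(r)\in m\Z$ for all $g\in H$ and all ribbons $r$ if and only if $N(H)\in m\Z$.
\end{lemm}
\begin{proof}
A homotopy class of ribbons over $C$ is a pair of lifted corners $(\wt x,\wt x')$ modulo deck transformations. So the angle functions over $C$ are the differences $F(\wt x')-F(\wt x)$, where $F$ is a real function of lifted corners that is shifted by a constant under each deck transformation, and by $1$ under $\zeta$.

If $\Theta$ is invariant modulo $m$, each $\wt g\in\wt H_C$ shifts $F\bmod m$ by a constant $\tau(\wt g)\in\R/m\Z$. The map $\tau$ is a homomorphism, it vanishes on $R_C$, and $\tau(\zeta)=1$. Hence $N_C\in m\Z$ for all $C$, and so $N(H)\in m\Z$.

Conversely, let all $N_C$ lie in $m\Z$. Since $\R/m\Z$ is divisible, there is a homomorphism $\tau:\wt H_C/R_C\to\R/m\Z$ with $\tau(\zeta)=1$. Choose one lifted corner $\wt x$ in each $\wt H_C$-orbit and put $F(\wt g\wt x)=\tau(\wt g)$. This is well defined because stabilizers lie in $R_C$.

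To make $F$ real, lift the restriction of $\tau$ to the deck group to a real homomorphism with $\zeta\mapsto1$. Lift $F$ at one point of each deck orbit, and extend with this homomorphism. This gives an angle function over $C$ that is invariant modulo $m$ under the stabilizer of $C$. Do this for one curve in each $H$-orbit, and transport the result to each other curve of the orbit by some element of $H$.
\end{proof}

The second lemma recovers angles from the flux.

\begin{lemm}
\label{le_conv}
Every regularization $I$ determines an angle function $\Theta_I$, which is $H$-invariant if $I$ is. Under the hypothesis of part 3 of theorem \ref{th_main}, $\Theta_I$ is $H$-invariant modulo $k$.
\end{lemm}
\begin{proof}
A \emph{tube} $Y$ is the image of $\{\rho<1,|z|<1\}$ under an orientation preserving analytic embedding of a larger open cylinder. Call a ribbon \emph{short} if it lies over the upward oriented axis of some tube. Let $r$ be a short ribbon from $(\beta,\gamma)$ at $p$ to $(\beta',\gamma')$ at $q$.

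Choose a piecewise analytic path in $Y$ that leaves $p$ along $\gamma$, reaches $q$ along $\gamma'$, and otherwise avoids the axis. Require that the total change of $\varphi$ along it is the same as along $r$. Close it by the axis from $q$ to $p$, and call the resulting cycle $a_r$. Choose a surface $S$ such that $\partial S\cap Y$ is the upward axis, with multiplicity one. Put
\begin{equation*}
\Theta_I(r)=I(S,a_r).
\end{equation*}

This does not depend on the choices. Two choices of $a_r$ differ by a cycle in $Y$ that avoids the axis and has winding number zero. That cycle bounds in the complement of $\partial S$, so its intersection number with $S$ vanishes. Two choices of $S$ differ by a surface whose boundary avoids $Y$, and $a_r$ bounds in $Y$. Finally, the condition on $\varphi$ says that the path is homotopic to $r$ in the blow-up along the axis, which is independent of coordinates. Two tubes can therefore be compared within a thin tube contained in both.

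The argument about winding numbers also shows that, within one tube, $\Theta_I$ is homotopy invariant, additive, and equal to $1$ on full turns. Now cut an arbitrary ribbon into short ones by inserting corners, and add the values. By additivity the sum is independent of the cuts and of the inserted corners. Cutting a homotopy into small squares shows that it is homotopy invariant. So $\Theta_I$ is an angle function. For a short ribbon $r$, the pair $(gS,ga_r)$ is a valid choice for $gr$. This proves the first claim.

For the second claim, additivity allows us to assume that $r$ is short and that $p$ lies below $q$. We can choose $a_r$ and $b=\partial S$ to be loops. They then meet only in the segment from $p$ to $q$, which they traverse in opposite directions. Thus $a_r$, $b$ and $a_r+b$ are null-homologous loops. By \eqref{eq_stokes}, $\psi$ is non-zero on them and
\begin{equation*}
e^{-2\pi i\,\Theta_I(r)/k}=\frac{\psi(a_r+b)}{\psi(a_r)\psi(b)}.
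\end{equation*}
The right hand side is unchanged when $g\in H$ is applied to the three loops.
\end{proof}

\begin{proof}[Proof of theorem \ref{th_main}]
Part 3, and necessity in part 1, follow from lemma \ref{le_conv} and from lemma \ref{le_alg} with $m=k$ and $m=0$ respectively.

If $N(H)=0$, lemma \ref{le_alg} gives an invariant angle function. Its odd part $\Theta$ is invariant too. By \eqref{eq_cov}, so is $I=I_\Theta$, and hence so is $\psi_I$.

If $N(H)\in4k\Z$, there is an angle function that is invariant modulo $4k$. Its odd part $\Theta$ is invariant modulo $2k$. For $a=b$, the coefficients of $\Theta$ in \eqref{eq_twist} are integers. So $I_\Theta(S,\partial S)$ is invariant modulo $2k$, and \eqref{eq_value} is invariant.
\end{proof}

It remains to compute $N(H)$ for the groups of interest. We begin with those that are free of anomaly.

\begin{prop}
\label{pr_free}
We have $N(H)=0$ in each of the following cases.
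\begin{enumerate}
\item $H$ preserves a conformal class of Riemannian metrics.
\item $H$ preserves an analytic affine connection, and the stabilizer of each oriented geodesic preserves a parallel family of probability measures on its normal circles.
\item $H$ preserves an analytic Lorentzian metric.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $e_1,e_2$ be an orthonormal normal frame along a curve. The one-form $\langle\nabla e_1,e_2\rangle$ on the curve is unchanged when the metric and the frame are conformally rescaled. So the angle function of the metric is $H$-invariant, and lemma \ref{le_alg} applies.

2. For each curve $C$ it suffices to find a homomorphism $\tau:\wt H_C\to\R$ with $\tau(\zeta)=1$ that vanishes on all elements with a fixed point in $\wt E_C$.

Suppose $C$ is not a geodesic. The normal part of its acceleration is analytic and has isolated zeros. Dividing out these zeros, we obtain a continuous invariant line field in the normal bundle. Its preimage in $\wt E_C$ is a family of disjoint sections. We index them in order by $\frac12\Z$, so that $\zeta$ adds $1$. Each element of $\wt H_C$ shifts the index by a constant, and we take this constant for $\tau$.

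Suppose $C$ is a geodesic. Parallel transport identifies all fibres of $\wt E_C$ with one line, on which $\wt H_C$ acts by increasing maps. The given measure lifts to an invariant measure on this line. Let $\tau(\wt g)$ be the signed measure of the half-open interval from $\theta$ to $\wt g\theta$. It is independent of $\theta$ and has the required properties.

3. We apply part 2 to the Levi-Civita connection. The normal plane of a timelike geodesic has a definite metric, and we use the round measure. For a spacelike geodesic we give equal weight to the four null rays of the normal plane. For a null geodesic with tangent $t$ we give equal weight to the two rays of $t^\perp/\R t$.
\end{proof}

For the opposite direction we use a theorem of Poincar\'e \cite{Poincare,CFL}. Let an analytic diffeomorphism $g$ fix $p$, and let $\text{d}g_p$ have a simple eigenvalue $\lambda>1$ that exceeds the others in modulus. Then there is an analytic arc $\gamma$ with $\gamma(0)=p$, with $\gamma'(0)$ an eigenvector, and with $g(\gamma(t))=\gamma(\lambda t)$. In particular $g$ fixes a branch in that direction.

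\begin{lemm}
\label{le_hyp}
Let $g,h\in H$ fix a branch $\beta$. Suppose their derivatives fix its tangent vector and act on its normal plane by elements of $\mathrm{SL}(2,\R)$ with trace greater than $2$. Suppose also that both eigenlines of $h$ lie in the same one of the two open arcs of $\R\mathrm{P}^1$ bounded by the eigenlines of $g$. Then $N(H)=1$.
\end{lemm}
\begin{proof}
In a suitable basis of the normal plane, $g=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$, and $h$ has eigenvectors $(1,s)$ and $(1,s')$ with $ss'>0$. The upper left entries of the two spectral projections of $h$ are $s'/(s'-s)$ and $-s/(s'-s)$. One of them, say $\kappa$, is negative. After inverting $h$ if necessary, it belongs to the eigenvalue $\mu>1$. The trace of $f=g^nh^n$ on the normal plane is $(\lambda\mu)^n(\kappa+o(1))$. Fix $n$ so large that it is less than $-2$.

Let $C$ be the curve containing $\beta$. By Poincar\'e's theorem, each of $g^n$, $h^n$ and $f^2$ fixes a corner with first entry $\beta$. Choose the lifts of $g^n$ and $h^n$ that fix a lifted corner. Their product $\wt f$ lies in $R_C$.

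Consider the action on the line covering $E_\beta$, with angles measured in full turns. The two lifts have fixed points and commute with the shift by $\frac12$, so each moves every point by less than $\frac12$. Hence $\wt f$ moves every point by less than $1$. Since $f$ reverses its eigendirections, $\wt f$ moves the expanding one by $\pm\frac12$, and $\wt f^2$ moves it by $\pm1$. Therefore $\zeta^{\mp1}\wt f^2$ fixes a lifted corner. It follows that $\zeta\in R_C$.
\end{proof}

\begin{coro}
On every $M$, the group of diffeomorphisms isotopic to the identity has $N=1$. For $1/k\notin\Z$, no regularization has a normalized solution invariant under this group.
\end{coro}
\begin{proof}
Embed $M$ as a closed analytic submanifold of a Euclidean space \cite{Grauert}, and fix $p\in M$. Choose affine functions $f_1,f_2$ that vanish at $p$ and have independent differentials on $T_pM$. Project constant vector fields to $TM$ to obtain bounded analytic fields $\xi_1,\xi_2$ with $\text{d}f_i(\xi_j)=\delta_{ij}$ at $p$.

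For a traceless matrix $A$, the field $\sum_{i,j}A_{ij}\sin(f_j)\xi_i$ is bounded, hence complete. Its time-one map fixes the arc $f_1=f_2=0$ through $p$ pointwise, and acts on the normal plane at $p$ as $e^A$. Lemma \ref{le_hyp} applies to two such maps. The second claim is part 3 of theorem \ref{th_main}.
\end{proof}

\begin{coro}
\label{co_affine}
Let $H$ be a group of orientation preserving affine maps of $\R^3$. If the stabilizer of each oriented line preserves a probability measure on the normal circle of that line, then $N(H)=0$. Otherwise $N(H)=1$. For $1/k\notin\Z$, an $H$-invariant normalized solution exists exactly in the first case.
\end{coro}
\begin{proof}
The first case is part 2 of proposition \ref{pr_free}. Otherwise there is a line whose stabilizer preserves no such measure. Its image in $\mathrm{PSL}(2,\R)$ then has no finite orbit in the closed hyperbolic disc. Such a group contains two hyperbolic elements without a common fixed point \cite[section 5.1]{Beardon}. High powers of them generate a Schottky group, which is free and discrete and whose non-trivial elements are all hyperbolic. Lift it to a free subgroup of $H$.

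Take $g\neq1$ in the second derived subgroup of this free group. The affine group of a line is metabelian, so $g$ fixes the line pointwise. It has determinant $1$ on the normal plane, and after squaring it has trace greater than $2$. By discreteness, one of the two generators, say $f$, shares no eigenline with $g$. For large $n$, both eigenlines of $h=f^ngf^{-n}$ are close to the attracting eigenline of $f$. Now apply lemma \ref{le_hyp}. The last claim follows from theorem \ref{th_main}.
\end{proof}

Thus there are invariant functionals for the M\"obius group of $S^3$, and for the orientation preserving isometries of Minkowski, de Sitter and anti-de Sitter space. On the other hand, the group $\mathrm{SL}(2,\Z)$, acting on the first two coordinates of $\R^3$, already has $N=1$.

\section{Closing remarks}
\label{se_closing}
We have given the flux method of \cite{ST} a precise form on all oriented analytic three-manifolds and for all cycles. A regularization can be built from any notion of angle around curves, and every regularization contains such a notion. This decides which groups can preserve a regularization.

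At a single fixed level, theorem \ref{th_main} decides the existence of an invariant functional unless $N(H)\in k\Z\setminus4k\Z$. We have not settled that case. It does not arise for irrational $k$, nor, when $1/k\notin\Z$, for any of the groups whose anomaly number we computed. We also stress that we have constructed functionals on cylindrical functions, and do not claim that they come from measures.

For the gauge group $\mathrm{U}(1)^r$ with an invertible symmetric level matrix $K$, one replaces $I/k$ by $\sum_{i,j}(K^{-1})_{ij}I(S^i,a^j)$. The proof of theorem \ref{th_sol} uses only biadditivity and symmetry, so it again gives a normalized solution, which can be made invariant whenever $N(H)=0$. We do not know whether angle functions suffice to regularize the non-abelian flux operators of \cite{ST2}.

\begin{appendix}
\section{Displacements, corners, and linking numbers}
We first record two facts about a corner $x=(\beta,\gamma)$ at $p$, in the coordinates of \eqref{eq_lead}.

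The first is that $P(\beta,\gamma)=P(\gamma,\beta)$. If $m=1$, both planes are spanned by $t_\beta$ and $t_\gamma$. If $m\geq2$, then $\gamma\cup\bar\gamma$ is the graph over the axis of a function $f$ with $f'(0)=0$. Subtracting $f$ from the first two coordinates straightens $\gamma\cup\bar\gamma$ and turns the axis into the graph of $-f$. This gives the same plane.

The second concerns secants. Let distinct points $q_j\in\beta$ and $q_j'\in\gamma$ tend to $p$. By \eqref{eq_lead}, every limit of the lines through $q_j$ and $q_j'$ lies in $P(x)$. If instead both points lie on one analytic arc, the limit is tangent to that arc.

Now let $\phi^v_\varepsilon$ be the flow of a transverse field $v$. Suppose $q_j$ and $\phi^v_{\varepsilon_j}(q_j)$ both lie in $\Gamma$, with $\varepsilon_j\downarrow0$ and $q_j\to p$. The secants through these points tend to $\R v(p)$. So the two points eventually lie on the two branches of a corner $x$, neither of them equals $p$, and $v(p)\in P(x)$. In particular an admissible field moves $\Gamma$ off itself for all small positive times. The argument holds uniformly for compact families of transverse fields.

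\begin{prop}
\label{pr_wall}
The number $\Lambda(a,b)$ in \eqref{eq_lambda} is independent of the admissible field $v$ and of the auxiliary branches $\omega_p$.
\end{prop}
\begin{proof}
Write $\ell=\frac12(\ell_v+\ell_{-v})$. We compare two choices $(v,\omega)$ and $(v',\omega')$ and show that $\ell$ and $T_v$ change by the same amount.

\emph{Step 1: twisting the edges.} Suppose that $v=v'$ near the vertices and that $\omega=\omega'$. Along $e$, the normal direction of $v'$ makes some number $d_e$ of full turns relative to that of $v$. The same holds for $-v'$ and $-v$. So, in the complement of $\Gamma$, the cycle $a^{\pm v'}-a^{\pm v}$ is homologous to the sum over $e$ of $a_ed_e$ meridians of $e$. Both $\ell$ and $T_v$ increase by $\sum_ea_eb_ed_e$.

\emph{Step 2: reduction to a homotopy.} At each vertex $p$, join $v(p)$ to $v'(p)$ by a smooth path $y(s)$ that avoids the tangent lines of the branches and meets the planes $P(x)$ transversally. In a chart, the fields
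\begin{equation*}
y(s)+(1-s)\big(v-v(p)\big)+s\big(v'-v'(p)\big),\qquad 0\leq s\leq1,
\end{equation*}
are transverse on a small ball about $p$. Replace $s$ by $s\chi$, where $\chi$ is a cutoff function supported in the ball and equal to $1$ near $p$. This gives transverse fields $v_s$ with $v_0=v$, and with $v_1=v'$ near the vertices. By step 1 it remains to compare $(v_0,\omega)$ with $(v_1,\omega')$.

For a corner $x=(\beta,\gamma)$ at $p$, let $m_x$ be the number of passages of $v_s(p)$ through $P(x)$, each counted with its sense of rotation in $E_\beta$. We show that $T_v$ and $\ell$ both change by $\frac12\sum_xw_xm_x$.

\emph{Step 3: the change of $T_v$.} Let $c_\beta$ be the ribbon traced by $v_s(p)$ in $E_\beta$, from $(\beta,\omega_p)$ to $(\beta,\omega_p')$. Oddness gives $\Theta(c_{\bar\beta})=-\Theta(c_\beta)$. If the edge $e$ has the branches $\beta$ and $\beta'$, homotopy invariance gives
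\begin{equation*}
\Delta\Theta(r_e)=-\Theta(c_\beta)+\Theta(c_{\bar\beta'})=-\Theta(c_\beta)-\Theta(c_{\beta'}).
\end{equation*}
Next consider a corner. A positive passage of $v_s(p)$ through $n(x)$ changes $\epsilon_x$ from $1$ to $-1$, while the arc $\sigma_x$ varies continuously. A positive passage through $-n(x)$ changes $\epsilon_x$ from $-1$ to $1$ and adds a full turn to $\sigma_x$. Either passage contributes $\frac12$ to $\Theta(\sigma_x)-\epsilon_x/4$. Hence
\begin{equation*}
\Delta\Big(\Theta(\sigma_x)-\frac{\epsilon_x}{4}\Big)=-\Theta(c_\beta)+\frac{m_x}{2}.
\end{equation*}
Since $a$ and $b$ are cycles, the total coefficient of $-\Theta(c_\beta)$ in $\Delta T_v$ is
\begin{equation*}
a_\beta b_\beta+\sum_{\gamma\neq\beta,\bar\beta}w_{(\beta,\gamma)}=-\tfrac12\big(a_\beta b_{\bar\beta}+a_{\bar\beta}b_\beta\big).
\end{equation*}
This is zero if $\bar\beta$ is not a branch of $\Gamma$. Otherwise the terms of $\beta$ and $\bar\beta$ cancel by oddness. So $\Delta T_v=\frac12\sum_xw_xm_x$.

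\emph{Step 4: the change of $\ell$.} The change of $\ell_v$ is the intersection number of $b$ with the chain swept out by $\phi^{v_s}_\varepsilon(a)$. By the remarks before the proposition, for small $\varepsilon$ this is a sum of local contributions. There is one for each corner $(\beta,\gamma)$ and each $s_0$ with $v_{s_0}(p)\in P(\beta,\gamma)$. It equals $a_\beta b_\gamma$ times the signed number of times that the displaced branch $\beta$ crosses $\gamma$ for $s$ near $s_0$.

Fix such a passage, and let $\eta_\beta,\eta_\gamma=\pm1$ be its senses of rotation in $E_\beta$ and $E_\gamma$. Take oriented coordinates in which $\gamma$ is the positive third axis, and let $\Pi$ be the projection along this axis. Write $\Pi\beta(t)=t^m(u+O(t))$. Then
\begin{equation}
\label{eq_proj}
\Pi\,\phi^{v_s}_\varepsilon(\beta(t))=t^m\big(u+O(t)\big)+\varepsilon\big(\Pi v_s(p)+O(t+\varepsilon)\big).
\end{equation}
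We consider this map on a rectangle $|s-s_0|\leq\delta$, $0\leq t\leq t_0$. We choose first $\delta$, then $t_0$, then $\varepsilon$ small. The vector $\Pi v_{s_0}(p)$ is a non-zero multiple of $u$. If the multiple is positive, \eqref{eq_proj} has no zero.

Suppose the multiple is negative. On the boundary of the rectangle, the error terms in \eqref{eq_proj} can be scaled to zero without creating a zero. The segment $t\mapsto t^mu+\varepsilon\Pi v_s(p)$ passes from one side of the origin to the other as $s$ passes $s_0$. The angle that it subtends jumps by $\eta_\gamma$ full turns. So the displaced branch crosses the axis $\gamma\cup\bar\gamma$ with total sign $\eta_\gamma$. At these crossings $t^m$ is comparable to $\varepsilon$.

We must decide whether the crossings lie on $\gamma$ or on $\bar\gamma$. We treat the fields $v_s$ and $-v_s$ together, since they have the same $\eta_\beta$ and $\eta_\gamma$.
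\begin{itemize}
\item Let $m=1$, and write $v_{s_0}(p)=Bt_\gamma-At_\beta$, where $A,B\neq0$. The axis is crossed if $A>0$, and then near the point $\varepsilon Bt_\gamma$. So $\gamma$ is crossed precisely if $A,B>0$. Hence exactly one of the fields $\pm v_s$ contributes if $AB>0$, and neither does otherwise. With $d=\det(t_\beta,t_\gamma,\partial_sv_s(p))$ at $s_0$, we have $\eta_\beta=\sgn(Bd)$ and $\eta_\gamma=\sgn(Ad)$. So $AB>0$ is equivalent to $\eta_\beta=\eta_\gamma$.
\item Let $m\geq2$, so that the two tangents are equal or opposite. Exactly one of the fields $\pm v_s$ makes $\beta$ cross the axis. At the crossings $t$ is much larger than $\varepsilon$, so they lie on $\gamma$ precisely if the tangents are equal. This is again equivalent to $\eta_\beta=\eta_\gamma$.
\end{itemize}
In both cases the passage contributes $\frac14a_\beta b_\gamma(\eta_\beta+\eta_\gamma)$ to $\ell$. Summing over all passages and corners, we obtain
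\begin{equation*}
\Delta\ell=\frac14\sum_{(\beta,\gamma)}a_\beta b_\gamma\big(m_{(\beta,\gamma)}+m_{(\gamma,\beta)}\big)=\frac12\sum_xw_xm_x=\Delta T_v.\qedhere
\end{equation*}
\end{proof}
\end{appendix}

\end{document}
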